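# Nematic Phase and Asymptotically Exact Phase Boundaries of the $J_1$–$J_2$ Frustrated Spin-1 Antiferromagnet on the Square Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $J_1$–$J_2$ antiferromagnet with spin $S=1$ and single-ion anisotropy $D$ is studied rigorously near $J_2=J_1/2$. Mean-field and cluster approximations predict a direct first-order transition there between the antiferromagnetic and superantiferromagnetic phases. We prove that for $-|J_1|<D<0$ and low temperatures these phases are separated by a nematic phase, which breaks the rotation symmetry of the lattice and has no magnetic order. Its boundaries, the Gibbs energy and the order parameters are determined with their exact leading constants as $T\to0$. The adjacent antiferromagnetic phase also breaks rotation symmetry.

## I. Introduction

The square-lattice Ising model with nearest-neighbour (NN) exchange $J_1$ and next-nearest-neighbour (NNN) exchange $J_2$ is a standard example of frustration. When both are antiferromagnetic, the ground state changes from antiferromagnetic (AF) to superantiferromagnetic (SAF) at $J_2=J_1/2$, where it is infinitely degenerate. For spin 1/2, numerical work indicates that the ordering temperature vanishes at this point [1–3]. A nematic phase has been reported in an external field [4].

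The spin-1 model with single-ion anisotropy has been treated by effective-field theory [5], and by mean-field and transfer-matrix calculations [6]. Balcerzak, Szałowski, Bobák and Žukovič [7] obtained its zero-field phase diagram from the Bogolyubov inequality, with clusters of up to $4\times4$ spins. Their finite-temperature diagrams contain AF, SAF and paramagnetic phases. For $D>-|J_1|$, the first two meet along a first-order line that ends at a triple point. These approximations are uncontrolled near $J_2=J_1/2$, and the infinite degeneracy also rules out standard Pirogov–Sinai theory.

Orientational order has been proved for interacting dimers and for hard rods [8–10]. The work closest to ours in method is that of Hadas and Peled on hard squares [11], adapted to dimers by He [12]. From it we take the use of long "sticks" to orient mesoscopic rectangles, the chessboard estimate in infinite volume, and its combination with disagreement percolation [13]. We also use the two-replica clusters of Ref. [14].

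Two further ingredients are needed here. Rectangles of all aspect ratios are used simultaneously, which forces transverse sticks to be very short. The typical configurations are then mapped exactly onto an anisotropic Ising model, which gives access to both sides of the magnetic transitions.

Our aim is to determine the low-temperature phase diagram across the AF/SAF boundary for $-|J_1|<D<0$. The result is stated in Sec. III and proved in Appendices A–C. No numerical input is used.

## II. Theoretical model

The Hamiltonian is

$$\mathcal H=-J_1\sum_{\rm NN}S_xS_y-J_2\sum_{\rm NNN}S_xS_y-D\sum_xS_x^2,\qquad S_x\in\{0,\pm1\},\tag{1}$$

with $J_1,J_2<0$. We set $|J_1|=k_B=1$, $\beta=1/T$ and $g=|J_2|$. We fix $\mu=1+D\in(0,1)$ and define

$$\varepsilon=e^{-\beta},\qquad \Gamma=\varepsilon^{1+\mu}=e^{-(2+D)/T},\qquad \kappa=\beta(1-2g),\qquad \lambda=\kappa/\Gamma .\tag{2}$$

Throughout, $|\lambda|\le\lambda_0$ for an arbitrary fixed $\lambda_0$. The symbol $o(1)$ refers to $T\to0$, uniformly in $\lambda$. The constants $C,c>0$ do not depend on $T$ or $\lambda$. Note that $\varepsilon^2=o(\Gamma)$. We call a set $*$-connected if it is connected when diagonal steps are allowed.

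### A. Plaquette representation

Put $\sigma_x=(-1)^{x_1+x_2}S_x$, and call a site with $\sigma_x=0$ a *vacancy*. For a plaquette $p$, let $\nabla_p^+$ and $\nabla_p^-$ be the increments of $\sigma$ along its top and bottom edges. Let $k_p=\nabla_p^+-\nabla_p^-$, and let $n_p$ be the number of its vacancies. We have

$$\sum_pk_p^2=4\sum_x\sigma_x^2-4\sum_{\rm NN}\sigma_x\sigma_y+2\sum_{\rm NNN}\sigma_x\sigma_y .$$

Hence, measuring energy from the AF value $-2+2g-D$ per site,

$$\beta\mathcal H=\frac{\beta-\kappa}4\sum_pk_p^2+\frac\kappa2\sum_{\rm NN}(\sigma_x-\sigma_y)^2+(\beta\mu+\kappa)\sum_x(1-\sigma_x^2).\tag{3}$$

Thus $e^{-\beta\mathcal H}=\prod_pw_p$, where $w_p=\varepsilon^{h_p}e^{O(\Gamma)}$ and the plaquette energy is $h_p=(k_p^2+\mu n_p)/4$.

A plaquette with $h_p=0$ is either *flat* (four equal spins, $w_p=1$) or a *wall* ($w_p=e^{-2\kappa}$). A horizontal wall has one $+$ row and one $-$ row. A maximal horizontal run of horizontal walls is a horizontal *stick*. Vertical walls and sticks are defined likewise.

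All other plaquettes are *excited* and have $h_p\ge\mu/2$. Those without vacancies are *corners* (one spin differs from the other three, $h_p=1$) or *crossings* (a checkerboard, $h_p=4$).

Consider a $*$-connected cluster of $n$ vacancies that does not wrap around the torus. It has four extreme plaquettes containing exactly one vacancy, and $k_p$ is odd on each of them. The plaquettes touching the cluster therefore have total energy

$$\sum h_p\ge1+n\mu .\tag{4}$$

The bound $\sum h_p\ge n\mu$ holds for every cluster.

Given $\sigma$, declare each vertical edge $xy$ *open* independently, with probability $1-e^{-|\kappa|-\kappa\sigma_x\sigma_y}\le2|\kappa|$. On the $N\times N$ torus the joint weight is

$$e^{-(\kappa+|\kappa|)N^2}\prod_x\varepsilon^{\mu(1-\sigma_x^2)}\prod_{xy\ \rm horizontal}\varepsilon^{(\sigma_x-\sigma_y)^2/2}\prod_pe^{\beta g\nabla_p^+\nabla_p^-}\prod_{xy\ \rm open}\big(e^{|\kappa|+\kappa\sigma_x\sigma_y}-1\big).\tag{5}$$

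We write $Z_N$ and $P_N$ for the partition function and the measure, and $\Omega=\lim N^{-2}\ln Z_N$. All limits are taken along $N=n!$.

### B. Chessboard estimates

Let $A$ be an event on a rectangle $R$ of $|R|$ plaquettes. Let $\bar A$ be the event that $A$ occurs in every block of the tiling by $R$, reflected from block to block. Define

$$\|A\|_R=\limsup_N P_N(\bar A)^{|R|/N^2}.$$

The weight is a product of identical reflection-symmetric plaquette factors, so $P_N$ is reflection positive in lines through sites. Consequently $\|\cdot\|_R$ is monotone and subadditive. Moreover, the probability that given events occur in distinct blocks is at most the product of their norms, up to errors vanishing as $N\to\infty$ [15]. The same holds for two independent copies.

**Lemma 1** (cf. [11]). *The product bound holds in every periodic Gibbs state $\nu$, and in every product of two such states.*

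*Proof.* Let $A$ be the intersection of the events, and let $q$ exceed the product of their norms. Choose a large multiple $M$ of the periods of $\nu$ and of twice the sides of $R$. Let $X$ count how many of the $n\sim N^2/M^2$ translates of $A$ by $M\mathbb Z^2$ occur inside a box of side $N-2$.

For $s>0$, the chessboard estimate gives $\langle(1+s)^X\rangle_N\le(1+sq)^n$. On the box, $\nu\le e^{C\beta N}P_N$. Jensen's inequality then yields

$$n\,\nu(A)\ln(1+s)\le C\beta N+n\ln(1+sq).$$

Let $N\to\infty$ and then $s\to0$. ∎

Taking $R$ to be one plaquette and using $Z_N\ge1$, we obtain for any set $B$ of plaquettes

$$\nu(\text{prescribed spins on the plaquettes of }B)\le\prod_{p\in B}2\varepsilon^{h_p}.\tag{6}$$

Call a family of events $(A_z)_{z\in\mathbb Z^2}$ *sparse* if $\nu(\bigcap_{z\in B}A_z)\le q^{|B|}$ for all finite $B$ and all $\nu$ as in Lemma 1, with $q=o(1)$. By the pigeonhole principle, a union of boundedly many sparse families is sparse. So are the translates of an event of norm $o(1)$ by a grid whose mesh is a fixed fraction of its block.

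For a sparse family, the standard Peierls argument gives three facts:

- The indices at which $A_z$ fails almost surely have a unique infinite connected component.
- A given index belongs to this component with probability $1-o(1)$.
- The $*$-components of its complement have diameters with exponential tails.

### C. Regular configurations

Vacancies and open edges are called *marks*. A region is *regular* if none of its horizontal edges joins opposite spins and none of its plaquettes carries two marks. For a pair of configurations we require this of both, counting their marks together.

Put $\tilde\sigma=\sigma$ for $\kappa\ge0$, and $\tilde\sigma_x=(-1)^{x_2}\sigma_x$ for $\kappa<0$. In a regular configuration $\nabla_p^+\nabla_p^-=0$ everywhere. By Eq. (5), each vacancy then has weight exactly $\Gamma$. Each open edge has weight $e^{2|\kappa|}-1$ and joins equal values of $\tilde\sigma$.

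Now consider Ising spins $\tau_x=\pm1$ and bond variables on all edges, where open edges must join equal spins. Give a closed horizontal edge the weight $\Gamma$, an open vertical edge the weight $e^{2|\kappa|}-1$, and all other edges the weight 1. This is the Edwards–Sokal measure $P_I$ [16] of the ferromagnet with horizontal and vertical couplings

$$K_1=\tfrac12\ln(1+\Gamma^{-1}),\qquad K_2=|\lambda|\Gamma .$$

The dual coupling, defined by $\tanh K^*=e^{-2K}$, is $K_1^*=\frac12\ln(1+2\Gamma)$. We include the prefactor of Eq. (5) in the partition function $Z_I$, and write $\Omega_I=\lim N^{-2}\ln Z_I$.

The marks of this model are its open vertical edges and the left endpoints of its closed horizontal edges. Let $\mathcal A$ be the event that no plaquette carries two marks.

Starting from a regular configuration, set $\tau_x=\tilde\sigma_x$ at occupied sites. At each vacancy $x$, set $\tau_x=\tilde\sigma_{x-e_1}$ and close the edge $(x,x+e_1)$. Open all other horizontal edges. This is a weight-preserving bijection from the regular configurations onto $\mathcal A$.

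**Lemma 2.** *Let $\Phi(\lambda)=\pi^{-1}\int_0^\pi\sqrt{1+\lambda^2+2\lambda\cos k}\,dk$. Then*

$$\Omega\ge\Omega_I-C\Gamma^2,\qquad\Omega_I=\Gamma\,[1+\Phi(\lambda)-\lambda+o(1)].\tag{7}$$

*For every set $F$ of regular configurations, or of regular pairs,*

$$P_N(F)\le e^{C\Gamma^2N^2}P_I(F).\tag{8}$$

*Proof.* In the bond marginal of $P_I$, removing a mark multiplies the weight by at least $1/(C\Gamma)$ and creates no forbidden pair. Impose the $O(N^2)$ pair exclusions defining $\mathcal A$ one at a time. Each has conditional probability at least $1-C\Gamma^2$, so $P_I(\mathcal A)\ge e^{-C\Gamma^2N^2}$. Since $Z_N\ge Z_IP_I(\mathcal A)$, both inequalities follow.

Onsager's formula [17] gives

$$\Omega_I=\ln(1+\Gamma)-K_1-\kappa+\tfrac12\ln(2\sinh2K_1)+\frac1{2\pi}\int_0^\pi\gamma(k)\,dk,$$

where $\cosh\gamma=\cosh2K_1^*\cosh2K_2-\sinh2K_1^*\sinh2K_2\cos k$. Here

$$\gamma=2\Gamma\sqrt{1+\lambda^2-2|\lambda|\cos k}+o(\Gamma),$$

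which proves the expansion. ∎

The function $\Phi$ is the mean of $|\lambda+e^{ik}|$ over the circle. It is therefore even, convex and continuously differentiable, with $\Phi>|\lambda|$ and $|\Phi'|<1$. Up to sign, it is the ground-state energy per site of the transverse-field Ising chain [18].

## III. Results and discussion

For a periodic Gibbs state, define the nematic order parameter as the spatial average

$$\psi=\overline{\langle S_xS_{x+e_2}-S_xS_{x+e_1}\rangle}.$$

It changes sign under rotation by $90^\circ$. A *phase* means an extreme point of the set of periodic Gibbs states.

**Theorem.** *Fix $-1<D<0$, $\lambda_0>1$ and $0<\eta<1$. There is $T_0>0$ such that the following holds for $T<T_0$ and $|\lambda|\le\lambda_0$.*

*(a) The Gibbs energy per site is*

$$G=-1-D-T\,\Gamma\,[1+\Phi(\lambda)+o(1)].$$

*(b) Every phase breaks rotation symmetry, with $|\psi|=1-\Phi'(\lambda)+o(1)$.*

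*(c) If $|\lambda|\le1-\eta$, there are exactly two phases, exchanged by rotation. Each is invariant under all translations and under $S\to-S$. In particular, $\langle S_x\rangle=0$.*

*(d) If $|\lambda|\ge1+\eta$, there are exactly four phases. For $\lambda>0$ they are AF, with $\langle S_x\rangle=\pm M(-1)^{x_1+x_2}$ and either sign of $\psi$. For $\lambda<0$ they are SAF, with $\langle S_x\rangle=\pm M(-1)^{x_1}$ or $\pm M(-1)^{x_2}$. In both cases*

$$M=(1-\lambda^{-2})^{1/8}+o(1).$$

*In the phases of (c) and (d), truncated correlations of all local observables decay exponentially.*

In the original units, the nematic phase (c) is bounded by

$$\frac{|J_2|}{|J_1|}=\frac12\mp\frac{k_BT}{2|J_1|}\exp\Big(-\frac{2|J_1|+D}{k_BT}\Big)\,[1+o(1)].\tag{9}$$

The upper sign gives the AF boundary and the lower sign the SAF boundary.

The mechanism is order by disorder [19]. At $g=1/2$ the ground states consist of uniformly magnetized rows of $\sigma$ with arbitrary signs, or of such columns. A row can reverse its sign through one vacancy, with weight $\Gamma$. A direct reversal needs two corners and has weight $\varepsilon^2$.

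For $D<0$ the vacancies dominate. They yield additional entropy only if the system commits itself to rows or to columns, which breaks rotation symmetry. The same vacancies cut each row into segments of length about $1/\Gamma$. Magnetic order is thereby destroyed until the coupling $|\kappa|$ between rows exceeds $\Gamma$.

These results change the diagram of Ref. [7]. At $J_2/|J_1|=-0.5$ and $-1<D<0$, its Figs. 4 and 7 show magnetic order below a finite Néel temperature. The Theorem shows that at low $T$ the system there has no magnetic order, and is nematic with $|\psi|\to1$.

The direct AF/SAF line, drawn for $D/|J_1|=-0.5$ in Fig. 6 of that paper, is absent at low $T$. Across such a line the NNN correlation would jump from nearly $1$ to nearly $-1$. Appendix B shows instead that it stays within $o(1)$ of the continuous function $\Phi'(\lambda)$. A cluster of fixed size cannot contain the row segments responsible for this behaviour.

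The Theorem also implies a transition inside the AF region. For fixed $0\le g<1/2$, Eq. (3) has two ground states and satisfies the Peierls condition. At low $T$ there are then exactly two phases [20], both rotation invariant. Close to the boundary (9) there are four AF phases with $\psi\ne0$. Table I summarizes the sequence.

**Table I.** Low-temperature phases for $-1<D<0$, in order of increasing $\lvert J_2\rvert$.

| Range | Number of phases | Magnetic order | Rotation symmetry |
|---|---|---|---|
| fixed $g<1/2$ | 2 | AF | preserved |
| $1+\eta\le\lambda\le\lambda_0$ | 4 | AF | broken |
| $-1+\eta\le\lambda\le1-\eta$ | 2 | none | broken |
| $-\lambda_0\le\lambda\le-1-\eta$ | 4 | SAF | broken |

## IV. Final remarks and conclusions

For $-|J_1|<D<0$ and low $T$, the single AF/SAF transition of the mean-field and cluster approximations is replaced by at least three transitions. Two new kinds of order appear: a nematic paramagnet, and an antiferromagnet with broken rotation symmetry. The magnetic boundaries and the order parameters have been obtained asymptotically exactly.

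Several questions remain open. We have not estimated $T_0$ or located the transition inside the AF region. We do not count the phases for $\lambda$ within $\eta$ of $\pm1$. Thus Ising criticality on the lines (9), although suggested by the limiting formulas, is not proved. The cases $D\ge0$ and $D=-|J_1|$ are not covered, because isolated vacancies are then no longer the dominant excitations.

## Appendix A: Orientational order

Choose powers of two $b$ and $W$ with $\beta^2\le b<2\beta^2$ and $1/(2\Gamma)<W\le1/\Gamma$. Put $L=b^2$ and $\Lambda=W^2$. A rectangle of width $\ell$ and height $v$ is *admissible* if both sides are powers of two not smaller than $L$, and $\ell v\in\{bW,2bW\}$.

**Lemma 3.** *Let $\ell\times v$ be admissible. On a large torus, the configurations whose horizontal sticks are shorter than $2\ell$ and whose vertical sticks are shorter than $2v$ have total weight at most $2\exp[(1+o(1))\Gamma N^2]$.*

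*Proof.* By symmetry assume $v\le\ell$. Then

$$\Gamma\ell\le2/b,\qquad\varepsilon^2\ell v\le2b\,\varepsilon^{1-\mu},\qquad\varepsilon v\le(\varepsilon^2\ell v)^{1/2},\tag{A1}$$

and all three quantities are $o(1)$.

*Polymers.* A *node* is a corner, a crossing, or the set of plaquettes touching one vacancy cluster. It is recorded with its spins, up to a common sign. Nodes other than corners are *hubs*. A *port* of a node is a side of one of its plaquettes that joins opposite spins.

From each port, a straight *link* runs through a possibly empty stick to another port. A corner has one horizontal and one vertical link. The connected components of the graph of nodes and links are called *polymers*.

The nodes determine the links, and hence the configuration up to a global sign. Each stick has weight at most $e^{4|\kappa|\ell}\le2$, which we absorb by giving each port a factor 2. The total weight is therefore at most $2e^{\Sigma}$, where $\Sigma$ is the sum of the weights of all possible polymers. We must show that $\Sigma\le(1+o(1))\Gamma N^2$.

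A node with $n\ge1$ vacancies has at most $16n$ ports. There are at most $C^n$ such nodes with a specified port or plaquette at a given place. Its energy is at least $1+\mu+(n-1)\mu/2$; use Eq. (4) for $n\le1+2/\mu$, and the bound $n\mu$ otherwise.

Consequently the hubs at a given place have total weight at most $C\Gamma$, even with a further constant factor per port. Those with $n\ge2$ contribute $o(\Gamma)$. The corners at a given place contribute at most $C\varepsilon$.

*Polymers with one node.* If the node has a single vacancy, it can have no port, so its weight is $\Gamma e^{-2\kappa}$. Otherwise it has at least two vacancies. The total contribution is $(1+o(1))\Gamma N^2$.

*Polymers made only of corners.* These are closed curves with $2j\ge4$ corners and alternating links. The first $2j-2$ links determine the last corner. The contribution per site is at most

$$\sum_{j\ge2}(C\varepsilon)^{2j}(\ell v)^{j-1}=o(\varepsilon^2)=o(\Gamma).$$

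*Polymers with a hub and at least two nodes.* Choose a spanning tree of each component formed by the vertical links. Join these trees by horizontal links, and root the resulting tree at a hub. If a corner is reached from its parent by a horizontal link, its only vertical link belongs to the tree and leads to a child.

Let $a_h$ and $a_v$ be the total weights of the subtrees that can be attached through a horizontal or a vertical link at a given port. As long as $a_h,a_v\le1$, optional children contribute at most a factor 2 per port. Induction on the depth, with Eq. (A1), gives

$$a_v\le Cv\varepsilon=o(1),\qquad a_h\le C\ell(\Gamma+\varepsilon a_v)=o(1).$$

The root has at least one child. These polymers therefore contribute at most $C\Gamma(a_h+a_v)=o(\Gamma)$ per site. ∎

A rectangle is *H-crossed* if one of its rows consists entirely of horizontal walls. It is *V-crossed* if one of its columns consists entirely of vertical walls. It cannot be both, and it is *undivided* if it is neither.

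If all blocks of an admissible tiling are undivided, the hypothesis of Lemma 3 holds. Since $\Phi(\lambda)-\lambda\ge c$, Eq. (7) gives

$$\|\text{undivided}\|_{\ell\times v}\le e^{-c\Gamma\ell v}\le e^{-c'\beta^2}.\tag{A2}$$

Tile the plane by $\Lambda\times\Lambda$ *squares*. Let $U_u$ be the event that the $5\times5$ block of squares centred at square $u$ contains an undivided admissible rectangle, in any position.

**Lemma 4.** *The family $(U_u)$ is sparse. If $U_u$ fails, the admissible rectangles in its block are either all H-crossed or all V-crossed. In the first case no vertical stick has $L$ plaquettes in the block.*

*Proof.* Fix a shape and a position inside the block. When this event is reflected over the torus, a quarter of the blocks contain translates of the rectangle lying on one $\ell\times v$ grid. Its norm with respect to the large block is thus at most $e^{-c'\beta^2/4}$, by Eq. (A2). There are at most $e^{C\beta}$ shapes and positions, so subadditivity gives $\|U_u\|=o(1)$.

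A horizontal wall and a vertical wall cannot share an edge, since one requires equal spins on it and the other opposite spins. Hence two rectangles of the same shape that differ by a unit shift cannot be crossed in different directions. If $U_u$ fails, each shape therefore has a single direction throughout the block.

A crossing of a rectangle gives a crossing, in the same direction, of one of its halves. All admissible shapes are connected by halving and doubling, so their directions agree. Finally, a vertical stick of length $L$ would V-cross an admissible rectangle of height $L$. ∎

Adjacent squares at which $U_u$ fails have the same direction. Almost surely, then, exactly one of two tail events occurs: there is an infinite connected set of such squares with direction H, or one with direction V. We call the configuration *horizontal* or *vertical* accordingly.

Conditioning on these events writes every periodic Gibbs state as a mixture of a horizontal and a vertical periodic Gibbs state. Rotation exchanges the two kinds, so both exist. From now on we consider horizontal states.

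Tile the plane also by *cells* $Q_z$ of width $LW$ and height $L$. Let $\hat Q_z$ be the $3\times3$ block of cells centred at $Q_z$.

**Lemma 5.** *There is a sparse family $(G_z)$ with the following property, for one configuration or for a pair. If $G_z$ fails and no vertical stick has $L$ plaquettes within distance $2L$ of $\hat Q_z$, then $\hat Q_z$ is regular.*

*Proof.* Put $\alpha=\min(\mu,1-\mu)>0$. Let $G_z$ be the event that some plaquette $p$ of $\hat Q_z$ has one of the following witnesses.

1. In one copy, at most $\lceil4/\mu\rceil$ plaquettes within distance $2L$ of $p$ have total energy at least $1+\mu+\alpha=\min(2,1+2\mu)$.
2. The plaquette $p$ carries two marks, each an open edge or an isolated vacancy.

By Eqs. (4) and (6), the probability bounds of all witnesses of a cell sum to at most

$$CL^CW(\Gamma\varepsilon^\alpha+\Gamma^2)=o(1).$$

For well separated cells these bounds multiply, so $(G_z)$ is sparse.

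Two vacancies of one copy within distance $L+2$ of $p$ produce energy at least $\min(2,1+2\mu)$ within distance $2L$. This follows from Eq. (4) if their clusters have fewer than $2/\mu$ sites, and from the vacancy term of $h_p$ otherwise. Since excited plaquettes have $h_p\ge\mu/2$, we obtain a witness of type 1. Thus two marks on $p$ always give a witness.

Suppose instead that a horizontal edge of $p$ joins opposite spins. The vertical link through it ends at two distinct excited plaquettes, within distance $L+1$. If both contain vacancies, these lie on their far edges and are distinct, so the previous paragraph applies. Otherwise one end has energy at least 1. The other end supplies at least 1 more, either itself or through its vacancy cluster. Again there is a witness. ∎

**Lemma 6.** *Consider a horizontal periodic state, or a product of two. Let $(F_z)$ be sparse, and call a cell good if $\hat Q_z$ is regular and $F_z$ fails. Almost surely the good cells have a unique infinite connected component $\mathcal G$. A given cell belongs to $\mathcal G$ with probability $1-o(1)$. The $*$-components of its complement have diameters with exponential tails.*

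*Proof.* Flag a cell if $F_z$ or $G_z$ occurs; flags are sparse. Call a square $u$ *spoiled* if $U_u$ occurs in some copy, or if the $3\times3$ block of squares around $u$ contains a $*$-connected set of flagged cells of diameter at least $\Lambda/2$.

Such a set contains a self-avoiding $*$-path of $j=\lfloor cW/L\rfloor$ cells, and there are at most $9\Lambda^28^j$ such paths. Hence the spoiled squares are sparse. Let $\mathcal S$ be the infinite component of unspoiled squares. Its direction is H.

By Lemmas 4 and 5, every unflagged cell in the $3\times3$ block around a square of $\mathcal S$ is good. A $*$-connected set of non-good cells that meets a square of $\mathcal S$ therefore consists of flagged cells and has diameter below $\Lambda/2$. Any other such set lies in a $*$-component of the complement of $\mathcal S$. This gives the exponential tails and the unique infinite component.

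A cell outside $\mathcal G$ belongs to, or is surrounded by, a $*$-connected set of non-good cells. With probability $1-o(1)$ the square containing the cell is in $\mathcal S$. In that case the set meets $\mathcal S$ and consists of flagged cells. The Peierls bound gives this event probability $o(1)$. ∎

## Appendix B: Gibbs energy and nematic order parameter

In a horizontal state, Lemmas 6 and 1 give

$$1-o(1)\le\nu(\hat Q_z\text{ is regular})\le\|\text{regular}\|_{\hat Q}\le e^{|\hat Q|(\Omega_I-\Omega)}.$$

The last step holds because the regular torus configurations have total weight at most $Z_I$. Since $|\hat Q|\ge1/\Gamma$, we get $\Omega\le\Omega_I+o(\Gamma)$. Together with Eq. (7), this gives

$$\Omega/\Gamma=1+\Phi(\lambda)-\lambda+o(1).\tag{B1}$$

Now $G=-2+2g-D-T\Omega$ and $2g=1-T\Gamma\lambda$, which proves (a).

At fixed $T$ and $D$, the function $\Omega/\Gamma$ is convex in $\lambda$. In any periodic Gibbs state, the average NNN correlation minus 1 lies between its one-sided derivatives. Equation (B1) also holds with $\lambda_0+1$ in place of $\lambda_0$, and its limit is continuously differentiable. The derivatives therefore converge uniformly:

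$$\overline{\langle\sigma_x\sigma_y\rangle}_{\rm NNN}=\Phi'(\lambda)+o(1).$$

In a horizontal state, regularity and Eq. (6) show that $\sigma_x=\sigma_{x+e_1}\ne0$ with probability $1-o(1)$. The horizontal NN correlation of $\sigma$ is thus $1-o(1)$. The vertical one equals the NNN correlation up to $o(1)$. Hence $\psi=1-\Phi'(\lambda)+o(1)>0$. Vertical states have the opposite sign, and (b) follows.

## Appendix C: Magnetic order and the number of phases

### 1. Ising estimates

For $K_2<K_1^*$, the infinite-volume Ising correlation satisfies

$$\langle\tau_0\tau_x\rangle\le\exp\big(-\max\{2(K_1^*-K_2)|x_1|,\ 2(K_2^*-K_1)|x_2|\}\big).\tag{C1}$$

The two rates are the exact axial inverse correlation lengths [17]. The inequality follows from them by Griffiths' supermultiplicativity and the monotonicity of Ref. [21]. For $|\lambda|\le1-\eta$, the rates are at least $c\Gamma$ and $c$, respectively.

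Let $R_0$ be the rectangle centred at the origin with half-sides $LW/10$ and $L/10$, rounded to integers. Let $m$ be the magnetization at its centre with $+$ boundary conditions. The Simon–Lieb inequality [22] bounds $m$ by the sum of Eq. (C1) over the boundary of $R_0$. Since $L\ge\beta^4$ and $W\le e^{2\beta}$,

$$m\le e^{-cL}\qquad(|\lambda|\le1-\eta).\tag{C2}$$

For $|\lambda|\ge1+\eta$, the dual model has couplings $(K_2^*,K_1^*)$ and obeys the same bounds. Its magnetization $m^*$ in $R_0$ thus satisfies $m^*\le e^{-cL}$. The spontaneous magnetization of the original model is [23]

$$\theta=[1-(\sinh2K_1\sinh2K_2)^{-2}]^{1/8}=(1-\lambda^{-2})^{1/8}+o(1).$$

In this regime we also have

$$\theta\le m\le\theta+o(1).\tag{C3}$$

The first inequality is Griffiths'. For the second, use the infinite-volume random-cluster measure and sum Eq. (C1) for the dual model. With probability $1-o(1)$ there is no dual crossing of $R_0\setminus\frac12R_0$ and no dual circuit around $\frac12R_0$. The outermost open circuit in this annulus then exists and is connected to infinity. Given that circuit, the origin is connected to it with probability at least $m$. Hence $\theta\ge(1-o(1))m$.

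### 2. Exchange clusters

Sample two configurations independently from horizontal periodic states $\nu$ and $\nu'$. Call a horizontal edge *active* if its increment is nonzero in at least one copy. Join two sites at which $\sigma\ne\sigma'$ if:

1. they are horizontal neighbours;
2. they are vertical neighbours whose edge is open in at least one copy; or
3. they lie in a plaquette whose top and bottom edges are both active.

On a finite cluster of this graph, exchange $\sigma$ with $\sigma'$, and exchange the bond variables of all vertical edges touching the cluster. The graph is unchanged, and so is the product of the two weights (5). Indeed, each factor is exchanged between the copies, or is untouched, or equals 1 both before and after. The last case covers closed edges and plaquettes with an inactive edge.

If all clusters are finite, exchanging those that meet the support of a local observable shows that $\nu=\nu'$. The same exchange bounds the covariance of two local observables by a constant times the probability that a cluster joins their supports.

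Call a self-avoiding path of this graph from $Q_z$ to the boundary of $\hat Q_z$ an *escape*. By Lemma 6, it suffices to exclude escapes from the cells of $\mathcal G$. A large cluster then meets only a $*$-connected set of cells outside $\mathcal G$. This yields both $\nu=\nu'$ and exponential decay.

Suppose that the pair is regular in $\hat Q_z$. Then links of type 3 are absent, and links of type 2 avoid vacancies. A path can pass a vacancy only horizontally, while the other copy is constant on the three sites involved.

Map both copies to Ising configurations as in Sec. II C. It follows that, apart from its endpoints, an escape has two properties:

- The pair $(\tau,\tau')$ is constant along it, with $\tau\ne\tau'$.
- Each of its edges is open in at least one copy.

### 3. The range $|\lambda|\le1-\eta$

Let $F_z$ be the event that the pair is regular in $\hat Q_z$ and has an escape. We show that its norm is $o(1)$.

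For two independent copies of $P_I$, call an edge *red* if $\tau\ne\tau'$ at both ends and the edge is open in at least one copy [14]. The variable $t=(\tau-\tau')/2$ is constant on red clusters. Its sign on each cluster can be reversed by an exchange that preserves the weight.

Let $B$ consist of points $x_1,y_1,\dots,x_n,y_n$ whose translates of $R_0$ are disjoint. Write $\tau_{B'}=\prod_{x\in B'}\tau_x$. Then

$$P_I\big(x_i\text{ is red-connected to }y_i\text{ for all }i\big)\le\Big\langle\prod_{x\in B}t_x\Big\rangle\le\max_{B'\subset B}\langle\tau_{B'}\rangle\langle\tau_{B\setminus B'}\rangle\le m^{2n}.$$

The first step uses the sign symmetry, and the second expands the product. The last is Griffiths' inequality, with $+$ spins imposed outside the translates of $R_0$.

An escape contains two red-connected points whose translates of $R_0$ are disjoint and lie inside $\hat Q_z$. Summing over these points in every block, and using Eqs. (8) and (C2), we obtain

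$$\|F_z\|_{\hat Q}\le e^{C\Gamma^2|\hat Q|}\,C|\hat Q|^2m^2=o(1).$$

Thus $(F_z)$ is sparse, and good cells have no escape. There is exactly one horizontal periodic state, its correlations decay exponentially, and the same holds for vertical states.

Translations and spin reversal permute these two phases and preserve $\psi$. They therefore fix each of them. This proves (c).

### 4. The range $|\lambda|\ge1+\eta$

Let $Q_z'$ be $Q_z$ enlarged by half a cell on every side. A *ring* of the cell is an NN circuit in the interior of $\hat Q_z$ that surrounds $Q_z'$ and on which $\tilde\sigma$ is constant and nonzero. Rings of adjacent cells intersect, so they have the same sign.

In an Ising configuration belonging to $\mathcal A$, the image of a vacancy has only one open edge. Every open circuit in the annulus $\hat Q_z\setminus Q_z'$ therefore gives a ring.

If there is no such circuit, some dual site $y$ in the middle of the annulus is dual-connected to the boundary of $y+R_0$. By monotonicity in the boundary conditions and duality [16], this has probability at most $m^*$ for each $y$, whatever the bonds outside $y+R_0$. Hence

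$$P_I(\text{no open circuit in each of }n\text{ disjoint annuli})\le q^n,\qquad q=C|\hat Q|m^*=o(1).\tag{C4}$$

By Eq. (8), the events "$\hat Q_z$ is regular and has no ring" are sparse. We apply Lemma 6 with these events as $F_z$.

All rings of the cells in $\mathcal G$ have one sign. It is the only sign for which there is an infinite connected set of cells with rings of that sign. It is thus a tail variable, invariant under translations by $\Lambda\mathbb Z^2$. Every horizontal periodic state is consequently a mixture of periodic states of sign $+$ and sign $-$. Both signs occur, by spin reversal.

Take two horizontal states of the same sign, and apply Lemma 6 to the pair, requiring rings in both copies. An escape from a cell of $\mathcal G$ would meet a ring of each copy. Since $(\tau,\tau')$ is constant along it with $\tau\ne\tau'$, these rings would have opposite signs. This is impossible.

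There is therefore exactly one horizontal state of each sign, and its correlations decay exponentially. With their rotations, these give exactly four phases.

It remains to compute $M$. For $x\in Q_z$ and $s=\pm1$, let $Y^s$ be the event that $\hat Q_z$ is regular, $\sigma_x\ne0$, and every ring has sign $s\tilde\sigma_x$. In the Ising model, $Y^s$ implies that either the annulus has no open circuit, or its outermost open circuit has spin $s\tau_x$.

Condition on the outermost circuits in any collection of blocks, and on everything outside them. Their interiors are independent Ising systems with constant boundary spins, each containing the corresponding translate $x+R_0$. By Griffiths' inequality and Eq. (C3), the second alternative has conditional probability $(1+s\theta)/2+o(1)$ in each block.

Now sum over the set of blocks with no open circuit, using Eq. (C4). With Eq. (8), this gives

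$$\|Y^s\|_{\hat Q}\le(1+s\theta)/2+o(1).$$

In the horizontal $+$ phase, with probability $1-o(1)$ the cell is in $\mathcal G$ and $\sigma_x\neq0$. In that case $\tilde\sigma_x=s$ implies $Y^s$. Applying Lemma 1 for both values of $s$ gives $\langle\tilde\sigma_x\rangle=\theta+o(1)$ for every $x$.

Translations permute the four phases and preserve $\psi$. The two horizontal phases are distinguished by the sign of $\langle\tilde\sigma_x\rangle$, so this expectation does not depend on $x$. Returning from $\tilde\sigma$ to $S$ proves (d). ∎
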